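\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\cD}{\overline{\Delta}}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Semianalytic domains]{Semianalytic pseudoconvex domains, tautness and Kobayashi completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bounded pseudoconvex domains in $\CC^n$ which are semianalytic, with no
restriction on the singularities of the boundary. Every such domain is shown to be
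taut; in fact the logarithm of the boundary distance satisfies a Harnack inequality
along holomorphic discs.

On the other hand, such a domain need not be Kobayashi complete. We give a
semialgebraic counterexample in $\CC^3$ and, for every finite $m$, one in $\CC^4$
whose boundary is of class $C^m$, and is real analytic and strongly pseudoconvex away
from a single point.
\end{abstract}

\maketitle

\section{Introduction}

Edigarian proved in \cite{E} that a bounded pseudoconvex domain in $\CC^n$ whose
boundary is a nonsingular real analytic hypersurface is complete for the Kobayashi
distance. The same article establishes completeness for smooth domains of finite type,
and shows that a $C^\infty$ boundary alone does not suffice. Our aim here is to decide
what happens when the boundary is analytic but singular, namely when the domain is
\emph{semianalytic}: locally described by finitely many real analytic equations and
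inequalities.

For these domains even tautness, a weaker property than completeness, was to our
knowledge not known. Taut domains are pseudoconvex (see \cite{W}), but a bounded
pseudoconvex domain need not be taut (see \cite{Ba}). It is taut if its boundary is
$C^1$, by Kerzman and Rosay \cite{KR}, if it is Lipschitz, by Demailly \cite{D}, and if
it is locally a H\"older graph, by Chen \cite{C}. These three theorems produce a bounded
plurisubharmonic exhaustion function, that is, they prove that the domain is
\emph{hyperconvex}. This is already false for the Hartogs triangle
$\{|z_1|<|z_2|<1\}$, so semianalytic domains require a different argument.

The two properties turn out to behave differently. Below $\delta$ is the Euclidean
distance to the complement of $\Omega$ and $l_\Omega$ is the Lempert function. Our
first result is the following (see Section~\ref{sec:global}):

\begin{thm}\label{intro1}
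Let $\Omega\sub\CC^n$ be a bounded semianalytic pseudoconvex domain, scaled to have
diameter at most $1$. Then there is $C>1$ such that:
\begin{enumerate}
\item For every holomorphic map $f$ from the unit disc to $\Omega$ and all
$|\zeta|\le 1/2$,
\[ \delta(f(0))^{C}\le\delta(f(\zeta))\le\delta(f(0))^{1/C}. \]
\item For all $z,w\in\Omega$,
\[ l_\Omega(z,w)\ge \frac1C\,\Bigl|\log\log\frac1{\delta(z)}-\log\log\frac1{\delta(w)}\Bigr|-C. \]
\end{enumerate}
In particular, a bounded semianalytic domain is taut if and only if it is pseudoconvex.
\end{thm}

The proof is local. It also extends Hurwitz's theorem and the hyperbolicity criterion
of Green \cite{G} from complements of complex hypersurfaces to all locally pseudoconvex
semianalytic open subsets of a complex manifold (Corollaries~\ref{cor:hurwitz} and
\ref{cor:green}).

Completeness fails, and one very mild singular point is enough to destroy it (see
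Section~\ref{sec:examples}):

\begin{thm}\label{intro2}
\begin{enumerate}
\item For every $n\ge3$ there is a bounded semialgebraic hyperconvex domain in $\CC^n$
which is not Kobayashi complete.
\item For every $n\ge4$ and every integer $m\ge2$ there is such a domain whose boundary
is a $C^m$ hypersurface, real analytic and strongly pseudoconvex outside one point.
\end{enumerate}
\end{thm}

A semialgebraic $C^\infty$ hypersurface is real analytic
(\cite[Proposition 8.1.8]{BCR}), so by Edigarian's theorem clause 2 cannot hold with
$m=\infty$. We do not decide whether clause 1 holds for $n=2$.

\medskip

\noindent{\bf One disc vs.\ a chain of discs.} Theorem~\ref{intro1} limits how fast a
single disc can approach the boundary, while the Kobayashi distance is computed with
chains of discs. The idea of reaching the boundary by a chain of finite length is due
to Rosay \cite{R}, who used it to find a taut incomplete domain in $\CC^3$. Balanced
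examples were given by Jarnicki and Pflug \cite{JP} for $n\ge3$ and by Edigarian
\cite{E2} for $n=2$. Since our domains must be given by finitely many polynomials, they
cannot be adapted to the discs of a chain one at a time. Instead, the chain goes
repeatedly around a small triangle in the complex tangent directions, and comes back a
little closer to the boundary after each turn.

\medskip

\noindent{\bf Outline of the paper.} Section~\ref{sec:gauges} contains a Harnack
inequality for a class of subharmonic functions of one variable.
Section~\ref{sec:semi} applies it to semianalytic domains, and
Section~\ref{sec:examples}, which can be read independently, contains the examples. Two
estimates are postponed to Appendices~\ref{app:A} and \ref{app:B}.

\medskip

\noindent{\bf General conventions.} We write $\Delta_r=\{\zeta\in\CC\colon|\zeta|<r\}$,
$\Delta=\Delta_1$, and $B_r$ for the open ball of radius $r$ around $0$ in $\CC^n$. The
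Poincar\'e distance $d_\Delta$ is normalized by $d_\Delta(0,r)=\tanh^{-1}r$. The
\emph{Lempert function} $l_\Omega(z,w)$ is the infimum of $d_\Delta(a,b)$ over all
holomorphic $f\colon\Delta\to\Omega$ with $f(a)=z$ and $f(b)=w$. The \emph{Kobayashi
distance} $k_\Omega$ is the largest pseudodistance not exceeding $l_\Omega$. The domain
is \emph{taut} if every sequence of holomorphic maps $\Delta\to\Omega$ has a subsequence
which either converges locally uniformly to a map into $\Omega$ or is compactly
divergent.

A subset $\Omega$ of a manifold is \emph{semianalytic near $p$} if on some neighborhood
of $p$ there are finitely many real analytic functions whose signs (positive, negative
or zero) determine membership in $\Omega$. It is \emph{semianalytic} if this holds near
every point of the manifold. Pseudoconvex open sets are allowed to be disconnected. We
use freely that an open set $\Omega\subsetneq\CC^n$ is pseudoconvex if and only if
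$-\log\delta$ is plurisubharmonic on it (\cite[Section 2.6]{H2}).

\section{Subharmonic functions and gauges}\label{sec:gauges}

\subsection{On gauges}

The following class of functions is modeled on $-\log|g\circ f|$, where $g$ is real
analytic and $f$ is a holomorphic disc.

\begin{defn}
A \emph{gauge} is a function $\ell\colon\Delta\to(0,+\infty]$ of the form
\[ \ell(\zeta)=-\log|F(\zeta,\bar\zeta)|, \]
where $F\colon\Delta^2\to\Delta$ is holomorphic and not identically zero. We let
$\lambda(\ell)$ be the minimum of $\ell$ on $\cD_{1/2}$.
\end{defn}

\begin{rem}\label{rem:gauge}
A nonzero holomorphic function on $\Delta^2$ cannot vanish on an open piece of the
totally real plane $\{(\zeta,\bar\zeta)\}$, so $0<\lambda(\ell)<\infty$. Also, if
$0<t\le1$ then $\zeta\mapsto\ell(t\zeta)$ is again a gauge.
\end{rem}

The number $\lambda(\ell)$ is the typical size of $\ell$ on every compact disc.
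Estimates of this kind are well known (see Brudnyi \cite{Bru}), and we prove the one we
need in Appendix~\ref{app:A}.

\begin{claim}\label{claim:gauge}
For every $r\in[1/2,1)$ there is $A_r>0$ such that every gauge $\ell$ satisfies
\[ \min_{\cD_r}\ell\ge\lambda(\ell)/A_r
\qquad\text{and}\qquad \int_{\Delta_r}\ell\le A_r\lambda(\ell). \]
\end{claim}

We also need to know that the values of a subharmonic function have no gaps.

\begin{claim}\label{claim:gap}
Let $u$ be subharmonic on a disc and let $c>0$. If $u$ takes values in
$\{0\}\cup[c,\infty)$ almost everywhere, then either $u=0$ almost everywhere or $u\ge c$
almost everywhere.
\end{claim}

\begin{proof}
The gradient of $\log|\zeta|$ is locally integrable, so by the Riesz decomposition
$u\in W^{1,1}_{\mathrm{loc}}$. Take $\theta\in C^1(\RR)$ equal to $0$ on $(-\infty,0]$
and to $1$ on $[c,\infty)$. By the chain rule the weak gradient of $\theta(u)$ is
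$\theta'(u)\nabla u$, which vanishes almost everywhere. Hence $\theta(u)$ is almost
everywhere constant.
\end{proof}

\subsection{A Harnack inequality}

\emph{For the rest of this section we fix an integer $m\ge1$ and a number $N\ge1$.}

\begin{defn}
Let $v\colon\Delta\to(0,\infty)$ be continuous and subharmonic. A gauge $\ell$
\emph{matches $v$ at $\zeta$} if
\[ \ell(\zeta)/N\le v(\zeta)\le N\ell(\zeta). \]
We say that $v$ is \emph{controlled} by gauges $\ell_1,\dots,\ell_m$ if at each point of
$\Delta$ at least one of them matches $v$.
\end{defn}

The matching gauge may depend on the point, and the numbers $\lambda(\ell_i)$ may have
very different orders of magnitude. Nevertheless we have:

\begin{thm}\label{thm:harnack}
There is $C=C(m,N)$ such that every controlled function $v$ satisfies
$v\le Cv(0)$ on $\cD_{1/2}$.
\end{thm}

The proof uses a standard compactness theorem (\cite[Theorem 4.1.9]{H1}).

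\begin{fact}\label{fact:compact}
A locally uniformly bounded sequence of subharmonic functions on $\Delta$ has a
subsequence which converges in $L^1_{\mathrm{loc}}$ to a subharmonic function.
\end{fact}

The main step is to compare the maximum of $v$ with the minimum of one of the gauges.

\begin{prop}\label{prop:scale}
There is $C_0=C_0(m,N)>1$ such that, whenever $v$ is controlled by
$\ell_1,\dots,\ell_m$, for some $i$ we have
\[ \lambda(\ell_i)/C_0\le\max_{\cD_{1/2}}v\le C_0\lambda(\ell_i). \]
\end{prop}

\begin{proof}
Suppose there is no such constant. Then we have functions $v_j$, controlled by
$\ell_{1,j},\dots,\ell_{m,j}$, such that $V_j=\max_{\cD_{1/2}}v_j$ and
$\lambda_{i,j}=\lambda(\ell_{i,j})$ satisfy
\begin{equation}\label{eq:contra}
|\log(V_j/\lambda_{i,j})|\longrightarrow\infty\quad\text{as $j\to\infty$, for every $i$.}
\end{equation}

Call a set $I\sub\{1,\dots,m\}$ \emph{sufficient} for a subsequence if, for every $r<1$
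and all large $j$ in the subsequence, at each point of $\cD_r$ some $\ell_{i,j}$ with
$i\in I$ matches $v_j$. The full set is sufficient, the empty set never is, and
sufficiency is inherited by further subsequences. Among the sets which are sufficient
for some subsequence we choose $I$ of least cardinality, and we pass to that
subsequence.

Let $M_j=\max_{i\in I}\lambda_{i,j}$ and $u_j=v_j/M_j$. We may assume that
$\lambda_{i,j}/M_j\to a_i\in[0,1]$ for each $i\in I$. The set
$J=\{i\in I\colon a_i>0\}$ is not empty.

For each $r<1$ and large $j$ we have $0\le u_j\le N\sum_{i\in I}\ell_{i,j}/M_j$ on
$\cD_r$. By Claim~\ref{claim:gauge} the $u_j$ are bounded in $L^1_{\mathrm{loc}}$, so by
the submean inequality they are locally uniformly bounded. The same claim shows that
$\ell_{i,j}/M_j\to0$ in $L^1_{\mathrm{loc}}$ for $i\in I\setminus J$. By
Fact~\ref{fact:compact} we may assume that $u_j$ converges in $L^1_{\mathrm{loc}}$ to a
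subharmonic function $u$, and that all these limits also hold almost everywhere.

Fix $r\in[1/2,1)$. By the first inequality of Claim~\ref{claim:gauge} there is $c_r>0$
such that, for large $j$,
\begin{equation}\label{eq:top}
\ell_{i,j}/(NM_j)\ge c_r\quad\text{on $\cD_r$, for all $i\in J$.}
\end{equation}
Take $\zeta\in\Delta_r$ at which the above pointwise limits hold. There is $i\in I$ such
that $\ell_{i,j}$ matches $v_j$ at $\zeta$ for infinitely many $j$. If $i\notin J$ then
$u(\zeta)=0$, and if $i\in J$ then $u(\zeta)\ge c_r$. So Claim~\ref{claim:gap} applies to
$u$ on $\Delta_r$. Since $r$ was arbitrary, we are left with two cases.

Assume first that $u=0$ almost everywhere on $\Delta$. By the submean inequality,
$u_j\to0$ locally uniformly. Then \eqref{eq:top} shows that for large $j$ no
$\ell_{i,j}$ with $i\in J$ matches $v_j$ anywhere on $\cD_r$. Thus $I\setminus J$ is
sufficient, contrary to the choice of $I$.

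Otherwise $u\ge c_{1/2}$ almost everywhere on $\Delta_{1/2}$. Taking means over this disc
gives $\liminf V_j/M_j\ge c_{1/2}$. We already know that $V_j/M_j$ is bounded. Hence for
$i\in J$ the ratio $V_j/\lambda_{i,j}$ stays away from $0$ and $\infty$, contrary to
\eqref{eq:contra}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:harnack}]
For $0<t\le1$ put
\[ V(t)=\max_{\cD_{t/2}}v,\qquad \lambda_i(t)=\min_{\cD_{t/2}}\ell_i. \]
The function $V$ is continuous and nondecreasing, with limit $v(0)$ at $0$, while each
$\lambda_i$ is nonincreasing. Let $S_i$ be the set of $t$ for which
$\lambda_i(t)/C_0\le V(t)\le C_0\lambda_i(t)$. By Remark~\ref{rem:gauge},
Proposition~\ref{prop:scale} applies to $v(t\zeta)$, so the sets $S_i$ cover $(0,1]$.

If $t<t'$ are both in $S_i$ then
\[ V(t)\le V(t')\le C_0\lambda_i(t')\le C_0\lambda_i(t)\le C_0^2V(t). \]
So the image of $S_i$ under $\log V$ lies in an interval of length $2\log C_0$. These $m$
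intervals cover $(\log v(0),\log V(1)]$, and therefore $V(1)\le C_0^{2m}v(0)$.
\end{proof}

\section{The case of a semianalytic domain}\label{sec:semi}

We now show that $-\log\delta$ is controlled along holomorphic discs. We need the
\L ojasiewicz inequality (\cite[Theorem 6.4]{BM}).

\begin{fact}\label{fact:loj}
Let $\varphi,\psi$ be continuous subanalytic functions on a compact subanalytic set, with
$\varphi^{-1}(0)\sub\psi^{-1}(0)$. Then $|\psi|^a\le C|\varphi|$ for some $a,C>0$.
\end{fact}

When $|\psi|\le1/3$ we can take $C=1$, by increasing $a$. We apply this only to closures
of semianalytic sets, to distance functions of compact semianalytic sets, and to maxima
and minima of absolute values of analytic functions. All of these are subanalytic (see
\cite{BM}).

\subsection{On the distance to the boundary}

\emph{In this subsection and the next, $\Omega\sub\CC^n$ is open, $0\in\partial\Omega$,
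and $\Omega$ is semianalytic near $0$.}

Choose $0<R\le1/3$ and real analytic functions $g_1,\dots,g_m$ on $B_{3R}$ whose signs
determine membership in $\Omega$. We may discard those which do not vanish at $0$, shrink
$R$, and multiply the $g_i$ by positive constants. So we assume that each $g_i$ vanishes
at $0$, is $1$-Lipschitz, and has the form
\[ g_i(z)=\tilde g_i(z,\bar z),\qquad \tilde g_i \text{ holomorphic on } B_{3R}\times B_{3R},
\qquad |\tilde g_i|\le1/3. \]
Let $B$ be the closure of $B_R$. On $B$ we have $\delta(z)\le|z|\le R$, so there $\delta$
is the distance to the compact semianalytic set $\overline{B}_{2R}\setminus\Omega$.

\begin{prop}\label{prop:match}
There is $N\ge1$ such that for every $z\in\Omega\cap B$ there is $i$ with
\[ \delta(z)^N\le|g_i(z)|\le\delta(z)^{1/N}. \]
\end{prop}

\begin{proof}
For $J\sub\{1,\dots,m\}$ let $Y_J=\{y\in B\colon g_i(y)=0\text{ for all }i\in J\}$. This
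set contains $0$. By Fact~\ref{fact:loj}, for all large $a\ge1$ and all nonempty $J$,
\begin{equation}\label{eq:loj1}
\dist(z,Y_J)^a\le\max_{i\in J}|g_i(z)|\qquad(z\in B).
\end{equation}

Let $y$ be in the closure of $Y_J\cap\Omega$, and assume that $g_i(y)\ne0$ for all
$i\notin J$. Then $g_1,\dots,g_m$ have the same signs at $y$ as at all nearby points of
$Y_J$, so $y\in\Omega$. Thus Fact~\ref{fact:loj} applies on this closure, and for all
large $a$ and all proper subsets $J$,
\begin{equation}\label{eq:loj2}
\min_{i\notin J}|g_i(y)|^a\le\delta(y)\qquad(y\in Y_J\cap\Omega).
\end{equation}
We fix $a\ge1$ for which both inequalities hold.

Given $z\in\Omega\cap B$, let $J=\{i\colon|g_i(z)|<\delta(z)^a\}$. There is $y\in Y_J$
with $|y-z|<\delta(z)$: take $y=z$ if $J$ is empty and use \eqref{eq:loj1} otherwise. Then
$y\in\Omega$ and $\delta(y)\le2\delta(z)$. The subset $J$ is proper, since otherwise $y$
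would have the same signs as $0\notin\Omega$. By \eqref{eq:loj2} there is $i\notin J$ with
$|g_i(y)|\le2\delta(z)^{1/a}$, and so $|g_i(z)|\le3\delta(z)^{1/a}$. As $|g_i|\le1/3$,
this gives $|g_i(z)|^2\le\delta(z)^{1/a}$. Finally $|g_i(z)|\ge\delta(z)^a$ because
$i\notin J$, so $N=2a$ works.
\end{proof}

\subsection{The local inequality}

\begin{thm}\label{thm:local}
Assume in addition that the intersection of $\Omega$ with some neighborhood of $0$ is
pseudoconvex. Then there are $R>0$ and $C>1$ such that every holomorphic
$f\colon\Delta\to\Omega\cap B_R$ satisfies
\[ \delta(f(0))^C\le\delta(f(\zeta))\le\delta(f(0))^{1/C}\qquad(|\zeta|\le1/2). \]
\end{thm}

\begin{proof}
We take $R$ as above, and so small that $\Omega\cap B_{3R}$ is pseudoconvex. On $B_R$ the
boundary distance of this set equals $\delta$. Hence $v=-\log\delta\circ f$ is positive,
continuous and subharmonic.

The functions
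\[ F_i(\zeta,\eta)=\tilde g_i\bigl(f(\zeta),\overline{f(\bar\eta)}\bigr) \]
are holomorphic from $\Delta^2$ to $\Delta$, and $F_i(\zeta,\bar\zeta)=g_i(f(\zeta))$.
For each $\zeta$, the index given by Proposition~\ref{prop:match} at $f(\zeta)$ has
$F_i\not\equiv0$, and the corresponding gauge matches $v$ at $\zeta$. So $v$ is controlled
by at most $m$ gauges, where $m$ and $N$ do not depend on $f$. Theorem~\ref{thm:harnack}
gives the first inequality. For the second, compose $f$ with the automorphism of $\Delta$
which exchanges $0$ and $\zeta$.
\end{proof}

\subsection{Proof of Theorem~\ref{intro1}}\label{sec:global}

Let $v=-\log\delta$. Since $\Omega$ has diameter at most $1$, we have $v\ge\log2$ on
$\Omega$. We cover $\partial\Omega$ by finitely many of the balls provided by
Theorem~\ref{thm:local}. There is $0<\eta<1$ such that, whenever $z\in\Omega$ and
$\delta(z)<\eta$, the ball of radius $\eta$ around $z$ lies in one of them.

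Let $f\colon\Delta\to\Omega$ be holomorphic. By the Schwarz lemma
$|f(\zeta)-f(0)|\le|\zeta|$. If $\delta(f(0))<\eta$ then Theorem~\ref{thm:local} applies
to $f(\eta\zeta)$. Otherwise $\delta\circ f\ge\eta/2$ on $\cD_{\eta/2}$. In both cases
$v\circ f\le C_1v(f(0))$ on $\cD_{\eta/2}$, with $C_1>1$ independent of $f$.

We apply this to the compositions of $f$ with automorphisms of $\Delta$. Cutting a geodesic
into arcs of length at most $d_0=d_\Delta(0,\eta/2)$, we obtain
\begin{equation}\label{eq:chain}
v(f(b))\le C_1^{\,1+d_\Delta(a,b)/d_0}\,v(f(a))\qquad(a,b\in\Delta).
\end{equation}
Clause 1 is immediate from this, and clause 2 follows by taking logarithms.

By Montel's theorem a sequence of holomorphic maps $\Delta\to\Omega$ has a subsequence
converging locally uniformly to some $f\colon\Delta\to\overline\Omega$. If $f(a)\in\Omega$
for some $a$, then \eqref{eq:chain} gives $f(\Delta)\sub\Omega$. Otherwise
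$f(\Delta)\sub\partial\Omega$ and the subsequence is compactly divergent. So $\Omega$ is
taut. Since every taut domain is pseudoconvex (\cite{W}), the theorem is proved.\qed

\begin{rem}
The double logarithm is optimal. In a punctured disc centered at $0$ we have
$l_\Omega(z_0,z)=\frac12\log\log(1/|z|)+O(1)$ as $z\to0$.
\end{rem}

\subsection{Open subsets of complex manifolds}

We fix a complex manifold $X$ and a semianalytic open set $\Omega\sub X$ which is locally
pseudoconvex, that is, every boundary point has a coordinate neighborhood whose
intersection with $\Omega$ is pseudoconvex.

\begin{cor}\label{cor:hurwitz}
Let $Y$ be a connected complex manifold, and let $f_j\colon Y\to\Omega$ be holomorphic maps
converging locally uniformly to $f\colon Y\to X$. Then $f(Y)\sub\Omega$ or
$f(Y)\sub\partial\Omega$.
\end{cor}

\begin{proof}
It is enough to see that the closed set $f^{-1}(\partial\Omega)$ is open. Let
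$f(y_0)\in\partial\Omega$, and take a chart centered at $f(y_0)$ and a ball $B_R$ as in
Theorem~\ref{thm:local}. There is a coordinate ball $W$ centered at $y_0$ with
$f_j(W)\sub B_R$ for large $j$. Let $y$ be in the concentric ball of half the radius.
Restricting $f_j$ to a linear disc through $y_0$ and $y$, we get
$\delta(f_j(y))\le\delta(f_j(y_0))^{1/C}\to0$. Hence $f(y)\in\partial\Omega$.
\end{proof}

For the complement of a complex hypersurface the next statement, and its derivation from
Hurwitz's theorem, go back to Green \cite{G}.

\begin{cor}\label{cor:green}
Assume that $\Omega$ is relatively compact, and that neither $\Omega$ nor $\partial\Omega$
contains the image of a nonconstant holomorphic map $\CC\to X$. Then $\Omega$ is taut. It is
also hyperbolically embedded in $X$: for any Hermitian metric on $X$, the numbers $|f'(0)|$,
with $f\colon\Delta\to\Omega$ holomorphic, are bounded.
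\end{cor}

\begin{proof}
If these numbers were unbounded, Brody's reparametrization lemma \cite{Br} would give
holomorphic maps $\Delta_{r_j}\to\Omega$, with $r_j\to\infty$, converging locally uniformly
to a nonconstant map $\CC\to\overline\Omega$. By Corollary~\ref{cor:hurwitz}, applied on
each disc, its image would lie in $\Omega$ or in $\partial\Omega$, a contradiction. The
holomorphic maps $\Delta\to\Omega$ are therefore equicontinuous, and tautness follows from
the Arzel\`a--Ascoli theorem and Corollary~\ref{cor:hurwitz}.
\end{proof}

\section{Some incomplete domains}\label{sec:examples}

\subsection{A homogeneous plurisubharmonic function}

We start with a plurisubharmonic function which is harmonic on three coplanar complex lines
through $0$, but does not agree on their union with any pluriharmonic function. The extra
variables $\varepsilon$ will be used for smoothing.

Fix $d\ge0$. For $Z=(x,y,\varepsilon)\in\CC\times\CC\times\CC^d$ let
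\[ q_1=|xy|^2+|\varepsilon|^4,\qquad q_2=\bigl(|x+y|^2+|\varepsilon|^2\bigr)|Z|^2. \]
The only common zero of $q_1$ and $q_2$ is $Z=0$. For a constant $K>0$ we put
\[ \chi=\frac{q_1^5}{q_1^5+q_2^5},\qquad G=(q_1q_2)^{1/8},\qquad \Phi=\chi\re x+KG, \]
with $\Phi(0)=0$. The function $\Phi$ is continuous and semialgebraic. For
$\mu\in\CC$ and $Z\ne0$ we have
\begin{equation}\label{eq:homog}
\Phi(\mu Z)=\chi(Z)\re(\mu x)+K|\mu|G(Z).
\end{equation}

The following is proved in Appendix~\ref{app:B}.

\begin{prop}\label{prop:psh}
If $K$ is large enough then $\Phi$ is plurisubharmonic on $\CC^{2+d}$.
\end{prop}

\emph{From now on we fix such a $K$.} What matters in the next claim is that the exponent
of $R$ is smaller than $1$.

\begin{claim}\label{claim:lines}
There is $K'$ such that, whenever $0<s\le R$, $|Z|\le R$ and $|\varepsilon|\le s$:
\begin{enumerate}
\item if $xy=0$ then $\Phi(Z)\le K's^{1/4}R^{3/4}$;
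\item if $|x+y|\le s$ then $\Phi(Z)\le\re x+K's^{1/4}R^{3/4}$.
\end{enumerate}
\end{claim}

\begin{proof}
On the unit sphere $q_1$ and $q_2$ are bounded and $q_1^5+q_2^5$ is bounded away from $0$.
So there $\chi$ and $G$ are $O(q_1^{1/8})$, while $1-\chi$ and $G$ are $O(q_2^{1/8})$. By
homogeneity, for some $C$ and all $Z$,
\[ |\Phi|\le Cq_1^{1/8}|Z|^{1/2},\qquad|\Phi-\re x|\le Cq_2^{1/8}|Z|^{1/2}. \]
In case (1) we have $q_1\le s^2R^2$, and in case (2) we have $q_2\le2s^2R^2$.
\end{proof}

\subsection{Going around a triangle}

We write points of $\CC^n$ as $(x,y,w,c)$ with $c\in\CC^{n-3}$. Given $c$, positive numbers
$b,s,R$ and a real number $w_0$, consider the following three discs, defined for
$|\zeta|<R$:
\begin{equation}\label{eq:discs}
\begin{aligned}
f_1(\zeta)&=(\zeta,\;0,\;w_0,\;c),\\
f_2(\zeta)&=(\zeta,\;s-\zeta,\;w_0+b(s-\zeta),\;c),\\
f_3(\zeta)&=(0,\;\zeta,\;w_0+bs,\;c).
\end{aligned}
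\end{equation}

\begin{claim}\label{claim:triangle}
Let $U\sub\CC^n$ be open, and fix $c,b,R$, as well as $h>0$ and $0<s_0\le R/2$. Assume that
the discs \eqref{eq:discs} lie in $U$ for all $s\in(0,s_0]$ and $w_0\in[-h,-h/2]$. Then
$(0,0,-h,c)$ and $(0,0,-h/2,c)$ belong to the same component of $U$, and their Kobayashi
distance in it is at most $3h/(bR)$.
\end{claim}

\begin{proof}
We have $f_1(s)=f_2(s)$ and $f_2(0)=f_3(s)$. So the three discs form a chain from
$f_1(0)=(0,0,w_0,c)$ to $f_3(0)=(0,0,w_0+bs,c)$, of length
$3\tanh^{-1}(s/R)\le6s/R$. Choose an integer $L$ with $s=h/(2bL)\le s_0$, and use this chain
$L$ times, starting at $w_0=-h$. The total length is at most $6Ls/R=3h/(bR)$.
\end{proof}

Let $P_h=(0,0,-h,0)$. In both examples $\Omega$ will contain $P_h$ for all small $h>0$, it
will not contain $0$, and for some $\gamma>0$ we will have
\begin{equation}\label{eq:goal}
k_\Omega(P_h,P_{h/2})=O(h^\gamma)\quad\text{as }h\to0.
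\end{equation}
Then the points $P_{2^{-j}}$ form a Cauchy sequence for $k_\Omega$. On a bounded domain
$k_\Omega$ induces the usual topology, so this sequence has no limit and $\Omega$ is not
complete.

\subsection{Proof of clause 1 in Theorem~\ref{intro2}}

We take $d=0$, and for $p=(x,y,w,c)\in\CC^n$ we let
\[ \psi(p)=\re w+|p|^2+\Phi(x,y). \]
This function is continuous, semialgebraic and plurisubharmonic, and $\psi(0)=0$. The set
$U=\{\psi<0\}$ is bounded because $\Phi$ has linear growth. It contains $P_h$ for $0<h<1$,
and we let $\Omega$ be the component containing these points. Then $\Omega$ is
semialgebraic. It is hyperconvex, since $\psi$ is negative on $\Omega$ and vanishes on its
boundary.

For small $h$ take $c=0$, $b=1$, $R=h^{2/3}$ and $s_0=h^4$. On the discs \eqref{eq:discs},
with $s\le s_0$ and $w_0\in[-h,-h/2]$, we have $|p|=O(R)$. We apply
Claim~\ref{claim:lines}(1) on $f_1$ and $f_3$, and Claim~\ref{claim:lines}(2) on $f_2$, where
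the term $\re x=\re\zeta$ cancels the term $-\re\zeta$ in $\re w$. On all three discs we get
\[ \psi\le-h/2+s_0+O(R^2)+O\bigl(s_0^{1/4}R^{3/4}\bigr)=-h/2+O(h^{4/3}), \]
which is negative for small $h$. By Claim~\ref{claim:triangle},
$k_\Omega(P_h,P_{h/2})\le3h^{1/3}$. This is \eqref{eq:goal}.\qed

\subsection{Proof of clause 2 in Theorem~\ref{intro2}}

Now $n\ge4$, and we let $t$ be the first coordinate of $c$.

\subsubsection{\bf The domain}

Take $d=n^9$ and let $E(p)=p^{\otimes9}\in\CC^d$, so that $|E(p)|=|p|^9$. For an even integer
$\nu>0$ put
\[ \varphi(p)=\Phi\bigl(t^\nu x,\;t^\nu y,\;t^\nu E(p)\bigr). \]
This is a semialgebraic plurisubharmonic function on $\CC^n$.

\begin{claim}\label{claim:smooth}
The function $\varphi$ is real analytic on $\CC^n\setminus\{0\}$. If $\nu$ is large enough
then it is of class $C^m$ on $\CC^n$.
\end{claim}

\begin{proof}
By \eqref{eq:homog}, for $p\ne0$,
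\[ \varphi(p)=\chi(x,y,E(p))\re(t^\nu x)+K|t|^\nu G(x,y,E(p)). \]
The functions $q_i(x,y,E(p))$ are real polynomials bounded below by $|p|^{36}$. So
$\chi(x,y,E(p))$ and $G(x,y,E(p))$ are real analytic for $p\ne0$. Near $0$ their derivatives
of order at most $m$ are $O(|p|^{-a})$, for some $a$ which does not depend on $\nu$. The other
two factors are real polynomials vanishing at $0$ to order at least $\nu$. Thus for
$\nu>a+m$ all derivatives of $\varphi$ of order at most $m$ tend to $0$ at the origin, and
$\varphi$ is $C^m$.
\end{proof}

We fix such a $\nu$. The function $\psi_0=\re w+|p|^{\nu+10}$ is convex and takes negative
values, so $\psi_0$ and $d\psi_0$ have no common zero. It is positive on $\partial B_2$. By
compactness we can fix $\eta>0$ so small that
\[ \psi=\psi_0+\eta\varphi \]
is still positive on $\partial B_2$, and $\psi$ and $d\psi$ have no common zero in
$\overline B_2$. Let $U=\{p\in B_2\colon\psi(p)<0\}$. Since $\varphi$ vanishes when $t=0$, the
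set $U$ contains $P_h$ for $0<h<1$ and does not contain $0$. We let $\Omega$ be the component
of $U$ containing these points $P_h$.

As before, $\Omega$ is bounded, semialgebraic and hyperconvex. Its boundary is a $C^m$
hypersurface with defining function $\psi$. Away from $0$ this function is real analytic, and
it is strictly plurisubharmonic there because $|p|^{\nu+10}$ is. It remains to prove
\eqref{eq:goal}.

\subsubsection{\bf The chain}

For small $h$ define $\tau>0$ by $h=\tau^{\nu+2}$, and let $c_\tau=(\tau,0,\dots,0)$. We will
move from $P_h$ to the slice $c=c_\tau$, go around triangles there, and move back to
$P_{h/2}$. The implied constants below do not depend on $h$.

Let $w_0\in[-h,-h/2]$ and $\sigma=\tau^{(\nu+3)/(\nu+9)}$. On the disc
\[ \zeta\longmapsto(0,0,w_0,\zeta,0,\dots,0),\qquad|\zeta|<\sigma, \]
we have $|p|=O(\sigma)$. Since $\Phi(0,0,\varepsilon)=K|\varepsilon|$, on this disc
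\[ \psi\le-h/2+O(\sigma^{\nu+9})=-\tau^{\nu+2}/2+O(\tau^{\nu+3})<0 \]
for small $h$. Its center is in $\Omega$, so the whole disc lies in $\Omega$, and
\begin{equation}\label{eq:side}
k_\Omega\bigl((0,0,w_0,0),(0,0,w_0,c_\tau)\bigr)=O(\tau/\sigma)=O\bigl(\tau^{6/(\nu+9)}\bigr).
\end{equation}

Next take $c=c_\tau$, $b=\eta\tau^\nu$, $R=\tau$ and $s_0=\tau^9$. On the discs
\eqref{eq:discs}, with $s\le s_0$, we have $|p|=O(\tau)$. So the point
$Z=\tau^\nu(x,y,E(p))$ has norm $O(\tau^{\nu+1})$, and its $\varepsilon$-component is
$O(\tau^{\nu+9})$. On $f_2$ the sum of its first two coordinates is at most $\tau^{\nu+9}$.
The error term in Claim~\ref{claim:lines} is therefore
\[ O\bigl(\tau^{(\nu+9)/4}\,\tau^{3(\nu+1)/4}\bigr)=O(\tau^{\nu+3}). \]
Hence $\eta\varphi\le O(\tau^{\nu+3})$ on $f_1$ and $f_3$, and
$\eta\varphi\le b\re\zeta+O(\tau^{\nu+3})$ on $f_2$. The term $b\re\zeta$ cancels against
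$\re w$, so on all three discs
\[ \psi\le-\tau^{\nu+2}/2+O(\tau^{\nu+3})<0 \]
for small $h$. By Claim~\ref{claim:triangle},
\[ k_\Omega\bigl((0,0,-h,c_\tau),(0,0,-h/2,c_\tau)\bigr)\le\frac{3h}{bR}=\frac{3\tau}{\eta}. \]
Adding \eqref{eq:side} for $w_0=-h$ and for $w_0=-h/2$, we get
$k_\Omega(P_h,P_{h/2})=O(\tau^{6/(\nu+9)})$. This gives \eqref{eq:goal} and completes the
proof of Theorem~\ref{intro2}.\qed

\begin{rem}
In both examples $k_\Omega(P_{1/2},P_{2^{-j}})$ is bounded, whereas by Theorem~\ref{intro1}
$l_\Omega(P_{1/2},P_{2^{-j}})$ grows at least like a positive multiple of $\log j$.
\end{rem}

\appendix

\section{On the size of a gauge}\label{app:A}

We prove here Claim~\ref{claim:gauge}. Let $T=[-1/2,1/2]$.

\begin{claim}\label{claim:segment}
There is $A>0$ such that $\int_Tu(x)\,dx\le Au(a)$ for every nonnegative superharmonic
function $u$ on $\Delta$ and every $a\in T$.
\end{claim}

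\begin{proof}
By the Riesz representation, $u$ is the sum of a nonnegative harmonic function and an
integral of the Green functions $g_b(\zeta)=\log|(1-\bar b\zeta)/(\zeta-b)|$ against a
positive measure. So it suffices to treat the harmonic function and each $g_b$, with a
uniform constant. The harmonic function, and $g_b$ for $|b|\ge3/4$, are nonnegative and
harmonic on $\Delta_{3/4}$, so the classical Harnack inequality applies. For $|b|<3/4$ the
integral $\int_Tg_b\le\int_T\log(2/|x-\re b|)\,dx$ is uniformly bounded, while
$g_b(a)\ge\log(11/10)$.
\end{proof}

Now let $\ell=-\log|F(\zeta,\bar\zeta)|$ be a gauge and let $s=(1-r)/2$. For $c\in\cD_r$ the
function
\[ (a,b)\longmapsto-\log\bigl|F\bigl(c+s(a+ib),\;\bar c+s(a-ib)\bigr)\bigr| \]
is defined and nonnegative on $\Delta^2$. In each variable it is superharmonic or identically
$+\infty$, and for real $a,b$ it equals $\ell(c+s(a+ib))$. Applying Claim~\ref{claim:segment}
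in each variable, we see that the mean of $\ell$ over the square $Q=c+s(T+iT)$ is at most
$A^2\min_Q\ell$.

We cover $\cD_r$ by the interiors of finitely many such squares, chosen independently of
$\ell$. If the interiors of $Q$ and $Q'$ meet, then
\[ \min_{Q'}\ell\le\frac1{|Q\cap Q'|}\int_Q\ell\le\frac{A^2|Q|}{|Q\cap Q'|}\min_Q\ell, \]
where $|\cdot|$ denotes area. Since $\cD_r$ is connected, the minima and the means of $\ell$
over all these squares are comparable, with constants depending only on $r$. Hence
$\int_{\Delta_r}\ell\le A_r'\min_{\cD_r}\ell$ for some $A_r'$. Both inequalities of
Claim~\ref{claim:gauge} now follow from
\[ \min_{\cD_r}\ell\le\lambda(\ell)\le\frac4\pi\int_{\Delta_r}\ell. \]

\section{The Levi form of $\Phi$}\label{app:B}

We prove here Proposition~\ref{prop:psh}. Let $q=q_1q_2$, and write $\CL u(\xi)$ for the Levi
form of a function $u$ on a vector $\xi$. \emph{In the next two claims we work at a point $Z$
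of the unit sphere with $q(Z)\ne0$.} The letters $c,C$ denote positive constants independent
of $Z$ and $\xi$. Note that $q$ is bounded on the sphere.

\begin{claim}\label{claim:B1}
$\CL G(\xi)\ge cq^3|\xi|^2$.
\end{claim}

\begin{proof}
Write $\xi=aZ+\xi'$ with $\xi'$ Hermitian orthogonal to $Z$. We have
\[ 8\log G=\log q_1+\log\bigl(|x+y|^2+|\varepsilon|^2\bigr)+\log|Z|^2. \]
The first two terms are logarithms of sums of squared moduli of holomorphic polynomials, so
they are plurisubharmonic. The Levi form of the third is $|\xi'|^2$. Thus, with
$\omega=\partial\log G$,
\[ \CL G(\xi)=G\bigl(|\omega(\xi)|^2+\CL(\log G)(\xi)\bigr)
\ge\tfrac18q^{1/8}\bigl(|\omega(\xi)|^2+|\xi'|^2\bigr). \]
From $G(\mu Z)=|\mu|G(Z)$ we get $\omega(Z)=1/2$, and so $a=2\omega(\xi)-2\omega(\xi')$.
Also $|\omega|=|\partial q|/(8q)\le C/q$. It follows that
\[ |\xi|^2=|a|^2+|\xi'|^2\le Cq^{-2}\bigl(|\omega(\xi)|^2+|\xi'|^2\bigr). \]
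Hence $\CL G(\xi)\ge cq^{17/8}|\xi|^2$, which implies the claim since $q$ is bounded.
\end{proof}

\begin{claim}\label{claim:B2}
$|\CL(\chi\re x)(\xi)|\le Cq^3|\xi|^2$.
\end{claim}

\begin{proof}
The function $\beta=\re x/(q_1^5+q_2^5)$ is smooth near the sphere, and
\[ \chi\re x=q_1^5\beta=\re x-q_2^5\beta. \]
So on the sphere the second derivatives of $\chi\re x$ are both $O(q_1^3)$ and $O(q_2^3)$.
Since $\max(q_1,q_2)\ge c$ there, we have $\min(q_1,q_2)\le Cq$.
\end{proof}

By the two claims, for large $K$ the Levi form of $\Phi$ is nonnegative at all points of the
sphere where $q\ne0$. By homogeneity under positive scalars, $\Phi$ is plurisubharmonic on
$\{q\ne0\}$. The set $\{q=0\}=\{\varepsilon=0,\ xy(x+y)=0\}$ is a proper complex analytic
subset. A continuous function which is plurisubharmonic outside such a set is
plurisubharmonic everywhere (\cite[Theorem 2.9.22]{K}). Proposition~\ref{prop:psh} follows.

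\end{document}
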